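\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\shift}{{\mathsf\Sigma}}
\newcommand{\dcat}[1]{{\mathsf{D}(#1)}}
\newcommand{\hh}[1]{\operatorname{H}(#1)}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\Ext}[4]{\operatorname{Ext}^{#1}_{#2}(#3,#4)}
\newcommand{\Hom}[3]{\operatorname{Hom}_{#1}(#2,#3)}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\mca}{{\mathcal A}}
\newcommand{\mci}{{\mathcal I}}
\newcommand{\mcm}{{\mathcal M}}
\newcommand{\Ep}[2]{\operatorname{E}_{\fp}(#1,#2)}
\newcommand{\hhsup}[2]{\operatorname{Supp}^*_{\mca}(#1,#2)}
\newcommand{\thick}[1]{{\mathsf{Thick}}_{R}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{etheorem}[theorem]{Existence Theorem}
\newtheorem{proposition}[theorem]{Proposition}
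\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{theorem}

\begin{document}

\title[Realizing cohomological supports]{Realizing cohomological supports\\ one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be finitely generated modules over a left noetherian
ring $R$, with $\operatorname{Ext}^*_R(M,N)$ noetherian over a ring of
central cohomology operations. Avramov and Iyengar showed that each closed
subset of the support of $(M,N)$ can be obtained by replacing either
module with another finitely generated module, provided that
$\operatorname{Ext}^i_R(M,R)=0$ for $i\gg0$. A short proof of the full
form of their theorem is given. It rests on mapping cones and Nakayama's
Lemma, and it treats the two arguments of $\operatorname{Ext}$ at once.
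It also shows that the vanishing hypothesis is not needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Support varieties grew out of Quillen's work \cite{Qu} on the cohomology
of finite groups. They record the asymptotic homological behavior of a
module in a closed subset of a projective scheme, and a basic problem is
to decide which subsets occur. Carlson \cite{Ca} solved it for group
algebras. Avramov and Iyengar \cite{AI} found a solution that makes sense
over every noetherian ring.

Their setting is a ring $R$, together with a commutative graded ring $\mca$
acting centrally on its derived category. The \emph{cohomological support}
of a pair of modules, or of complexes, is
\[
\hhsup MN=\{\fp\in\proj\mca\mid \Ext*RMN_\fp\ne0\}\,.
\]

We give a short proof of the main result of \cite{AI}, with one hypothesis
fewer. For modules the statement is as follows; \emph{finite} stands for
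finitely generated.

\begin{itheorem}
\label{itheorem}
Let $M$ and $N$ be finite modules over a left noetherian ring $R$, and
assume that $\Ext*RMN$ is noetherian over $\mca$.

Each closed subset $X$ of $\hhsup MN$ satisfies
\[
X=\hhsup{M_X}N=\hhsup M{N_X}=\hhsup{M_X}{N_X}
\]
for some finite $R$-modules $M_X$ and $N_X$, which may be taken equal if
$N=M$.
\end{itheorem}

Theorem~\ref{thm:main} is the complete statement. It covers every
assertion of \cite[(4.1)]{AI}, including those on complexes, on thick
subcategories, and on indecomposability. In \cite{AI} the conclusions
involving $N_X$ are obtained under the additional condition
\[
\Ext iRMR=0\quad\text{for}\quad i\gg0\,.
\tag{$*$}
\]

The modules are built in essentially the same way as in \cite{AI}: one
takes the cones of operations that define $X$, and then uses free modules to
turn the resulting complex into a module. What changes is the proof that
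they have the right support. In \cite{AI} graded Ext modules are compared
in high degrees. In such a comparison free modules can be ignored in the
first argument of Ext, but not in the second. This is the source of
condition $(*)$, of a separate treatment of the second argument, and of a
further step for $N=M$.

Here we localize at a point of $\proj\mca$ before doing anything else.
Operations of positive degree are zero on $R$, and one of them has become
invertible, so \emph{free modules are invisible in both arguments}. The
grading is gone as well. A single proposition, on noetherian modules over a
local ring, then yields all three equalities. No resolutions are used, and
neither are the theory of syzygy complexes \cite[\S1]{AI}, the
bookkeeping of eventually noetherian and eventually zero modules
\cite[(2.2), (3.6), (3.7)]{AI}, or the comparison lemma \cite[(4.2)]{AI}.

The other proofs of realizability known to us concern different or more
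special situations. Erdmann, Holloway, Snashall, Solberg, and Taillefer
\cite{EHSST} work with bimodules over finite dimensional algebras. Over
complete intersections Bergh \cite{Be} uses pushouts and stable cohomology,
while Burke and Walker \cite{BW} use matrix factorizations. Buan, Krause,
Snashall, and Solberg \cite[\S3]{BKSS} realize closed sets by objects of a
triangulated category in which all graded Hom modules are finite over
a noetherian ring of operations.

Each of our tools has been used before. The cones are the Koszul objects of
\cite[\S6]{HPS} and \cite[(3.8)]{AI}, which descend from Carlson's modules
$L_\zeta$. Their supports are computed in \cite[(3.10)]{AI}, and Nakayama's
Lemma is applied to localized cohomology for the same purpose in
\cite[(2.2)]{Be}. Localization of central actions is developed in
\cite[\S3]{BIK}. That a bounded complex is a shifted module, up to perfect
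complexes, is familiar from Buchweitz's work \cite{Bu}. Finally, Avramov and
Iyengar themselves note that $\mca$ acts on $\Ext*RMR$ through $\Ext*RRR$;
in the proof of \cite[(6.4)]{AI} they use this to verify $(*)$ in a special
case. The point of the present paper is that, after localization, the same
fact replaces $(*)$ and the arguments surrounding it.

The proof occupies Sections~\ref{sec:local} and \ref{sec:existence}. The
example in Section~\ref{sec:example} shows that $(*)$ does not follow from
the remaining hypotheses.

\section{Localized cohomology}
\label{sec:local}

Throughout, $\dcat R$ is the derived category of left modules over a ring
$R$. The smallest thick subcategory containing a complex $C$ is denoted
$\thick C$. We set $\Ext iRCD=\Hom{\dcat R}C{\shift^iD}$ and write
$\Ext*RCD$ for the direct sum of these groups over $i\in\mathbb Z$.

\begin{chunk}
\textit{Central operations.}
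As in \cite[(3.1)]{AI}, fix a commutative ring
$\mca=\bigoplus_{i\ge0}\mca^i$ and homomorphisms of graded rings
$\zeta_C\colon\mca\to\Ext*RCC$, one for each $C\in\dcat R$, satisfying
\begin{equation}
\label{eq:central}
\xi\cdot\zeta_C(a)=\zeta_D(a)\cdot\xi
\quad\text{for all}\quad a\in\mca\text{ and }\xi\in\Ext*RCD\,.
\end{equation}
Either side of this formula defines the action of $\mca$ on $\Ext*RCD$.

The points of $\proj\mca$ are those homogeneous primes that miss some
homogeneous element of positive degree. Its closed subsets are the sets
$V(\mci)=\{\fp\in\proj\mca\mid\fp\supseteq\mci\}$, where $\mci$ is a
homogeneous ideal.
\end{chunk}

\begin{chunk}
\label{chunk:local}
\textit{Localization.}
For $\fp\in\proj\mca$ and complexes $C$ and $D$, set
\[
\Ep CD=\Ext*RCD_\fp\,.
\]
All elements outside $\fp$ are inverted, so this is an ungraded module over
the local ring $\mca_\fp$. It is nonzero precisely when $\fp$ lies in
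$\hhsup CD$.

By \eqref{eq:central}, composing with a fixed Ext class, on either side, is
$\mca$-linear. The shift isomorphisms of Ext and the maps in its long exact
sequences are of this form, and localization is exact. Hence, in each
argument, $\operatorname{E}_\fp$ is additive, is unchanged up to isomorphism
by shifts, and turns exact triangles into long exact sequences of
$\mca_\fp$-modules. In particular, the complexes on which $\Ep C-$ vanishes
form a thick subcategory, and the same goes for $\Ep-C$.
\end{chunk}

The first assertion of the next lemma is standard; see, for instance,
\cite[\S3]{BKSS}. The second one takes the place of condition $(*)$.

\begin{lemma}
\label{lem:free}
If $\Ep CC=0$, then $\Ep C-=0=\Ep-C$.

This applies to $C=R$ for every $\fp\in\proj\mca$.
\end{lemma}

\begin{proof}
If $\Ep CC=0$, then some $s\notin\fp$ annihilates the identity of $C$, which
means $\zeta_C(s)=0$. By \eqref{eq:central}, such an $s$ annihilates
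$\Ext*RC-$ and $\Ext*R-C$. For $C=R$ any homogeneous $s\notin\fp$ of positive
degree will do, because $\Ext iRRR=0$ for $i>0$.
\end{proof}

\section{Existence of modules}
\label{sec:existence}

In this section $R$ is left noetherian. The following result contains
Theorem~\ref{itheorem}.

\begin{etheorem}
\label{thm:main}
Let $M$ and $N$ be complexes whose total homologies $\hh M$ and $\hh N$ are
finite $R$-modules. Assume that the $\mca$-module $\Ext{\geqslant n}RMN$ is
noetherian for some integer $n$.

For each closed subset $X$ of $\hhsup MN$ there are finite $R$-modules
\[
M_X\in\thick{M\oplus R}
\quad\text{and}\quad
N_X\in\thick{N\oplus R}
\]
that satisfy
\begin{equation}
\label{eq:main}
X=\hhsup{M_X}N=\hhsup M{N_X}=\hhsup{M_X}{N_X}\,.
\end{equation}
They can be chosen so that, in addition, they are equal if $N=M$, and are
indecomposable if $X$ is irreducible.
\end{etheorem}

We deduce the theorem from a construction that serves both arguments of Ext.

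\begin{proposition}
\label{prop:cut}
Let $a_1,\dots,a_r$ be homogeneous elements of $\mca$ and let $C$ be a complex
with $\hh C$ finite. There is a finite $R$-module $C'$ in $\thick{C\oplus R}$
with the following property.

Let $F$ be either $\Ep-D$ or $\Ep D-$, for any $\fp\in\proj\mca$ and any
complex $D$. If the $\mca_\fp$-module $F(C)$ is noetherian, then so is
$F(C')$, and
\[
F(C')\ne0\quad\iff\quad F(C)\ne0\ \text{ and }\ a_1,\dots,a_r\in\fp\,.
\]
\end{proposition}

\begin{proof}
We modify $C$ by finitely many shifts and cones, chosen independently of $F$.
All the complexes that arise lie in $\thick{C\oplus R}$, and they have finite
homology because $R$ is noetherian.

For $a\in\mca^d$, let $K$ be the cone of $\zeta_C(a)\colon C\to\shift^dC$.
By \ref{chunk:local} there is an exact sequence
\[
F(C)\xra{\ a\ }F(C)\lra F(K)\lra F(C)\xra{\ a\ }F(C)\,.
\]
Thus $F(K)$ is noetherian, and it is zero if $F(C)=0$ or $a\notin\fp$. In the
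remaining case its submodule $F(C)/aF(C)$ is nonzero, by Nakayama's Lemma.
Taking cones of $a_1,\dots,a_r$ in succession, we get a complex $L$ such that
$F(L)$ has the properties required of $F(C')$.

Shift $L$ so that $\HH iL=0$ for $i>0$. If $\HH jL\ne0$ for some $j<0$, take
the least such $j$. Map a basis of $\shift^jR^m$ to cycles of $L$ whose classes
generate $\HH jL$. The cone of the resulting morphism $\shift^jR^m\to L$ has
homology only in degrees $j+1,\dots,0$. As $F(R)=0$ by Lemma~\ref{lem:free},
replacing $L$ with this cone does not change $F(L)$. After finitely many such
replacements $L$ has homology only in degree $0$, so it is isomorphic in
$\dcat R$ to the finite module $C'=\HH0L$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:main}}]
Set $\mcm=\Ext{\geqslant n}RMN$ and $\mci=\ann_\mca\mcm$. Each
$\fp\in\proj\mca$ misses a homogeneous element of positive degree, and every
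element of $\Ext*RMN$ is multiplied into $\mcm$ by some power of it. Therefore
$\Ep MN=\mcm_\fp$. This module is noetherian, and $\hhsup MN=V(\mci)$.

The ring $\mca/\mci$ is noetherian, since as an $\mca$-module it embeds in a
finite direct sum of copies of $\mcm$.\footnote{It suffices to impose the
chain condition on the graded submodules of $\mcm$. The embedding then shows
that all homogeneous ideals of $\mca/\mci$ are finitely generated. A graded
ring with this property is noetherian \cite[(1.5.5)]{BH}, and hence so is its
finite module $\mcm$.}
Thus there are finitely many homogeneous elements $a_1,\dots,a_r$ with
\[
X=\{\fp\in\proj\mca\mid \Ep MN\ne0\ \text{ and }\ a_1,\dots,a_r\in\fp\}\,.
\]
Let $M'$ and $N'$ be the modules that Proposition~\ref{prop:cut} provides for
these elements, with $N'=M'$ if $N=M$. Applying it in turn with $F$ equal to
$\Ep-N$, $\Ep M-$, and $\Ep{M'}-$, we obtain
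\[
X=\hhsup{M'}N=\hhsup M{N'}=\hhsup{M'}{N'}\,;
\]
the first application also shows that $\Ep{M'}N$ is noetherian, as is needed
for the third. So $M'$ and $N'$ have all the desired properties, except
possibly for indecomposability.

Suppose that $X$ is irreducible, so that $X=V(\fp)$ for some $\fp\in X$. The
noetherian modules $M'$ and $N'$ are finite direct sums of indecomposable
ones, so they have indecomposable summands $M_X$ and $N_X$ with
$\Ep{M_X}{N_X}\ne0$. Lemma~\ref{lem:free} then gives $\Ep{M_X}{M_X}\ne0$, so
if $N=M$ we may take $N_X=M_X$. The functor $\Ep{M_X}-$ vanishes on $R$ but
not on $N_X\in\thick{N\oplus R}$, whence $\Ep{M_X}N\ne0$. By symmetry,
$\Ep M{N_X}\ne0$. The three supports in \eqref{eq:main} therefore contain
$\fp$, and hence $V(\fp)=X$. They are contained in $X$ because $M_X$ and $N_X$
are summands of $M'$ and $N'$.
\end{proof}

\section{The vanishing condition}
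\label{sec:example}

We finish by showing that Theorem~\ref{thm:main} applies in cases where
$(*)$ fails, even when $R$ is commutative artinian and $N=M$.

\begin{example}
Let $k$ be a field of characteristic $2$, let $c$ be a positive integer, and
set
\[
G=(\mathbb Z/2)^c\,,\qquad B=k[y,z]/(y,z)^2\,,\qquad R=B\otimes_kkG\,.
\]
The ring $\mca=\Ext*{kG}kk$ is a polynomial ring over $k$ on $c$ variables of
degree $1$. For each complex $C$ of $R$-modules the functor
$-\otimes_kC\colon\dcat{kG}\to\dcat R$, with $G$ acting diagonally, induces a
homomorphism $\zeta_C\colon\mca\to\Ext*RCC$. These maps satisfy
\eqref{eq:central}, because the tensor product is a bifunctor and there are no
signs.

Let $M$ be the injective $B$-module $\Hom kBk$, with trivial action of $G$.
Since $kG$ is self-injective with socle $k$, the K\"unneth formula gives
\[
\Ext*RMM\cong B\otimes_k\mca
\quad\text{and}\quad
\Ext*RMR\cong\Ext*BMB\,.
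\]
The first module is finite and free over $\mca$, so the theorem applies to
every closed subset of $\hhsup MM=\mathbb P^{c-1}_k$. On the other hand, the
first syzygy of $M$ over $B$ is $k^3$, and the artinian local ring $B$ is not
Gorenstein. It follows that
\[
\Ext iRMR\cong\Ext{i-1}BkB^3\ne0\quad\text{for all}\quad i\ge2\,.
\]
\end{example}

\end{document}
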